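\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,times,cite}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\sqrtsnn}{\sqrt{s_{\rm NN}}}
\newcommand{\ttbar}{t\overline{t}}
\newcommand{\mt}{m_{t}}
\newcommand{\RpPb}{R_{\rm pPb}}
\newcommand{\Lum}{\mathcal{L}}
\newcommand{\anlo}{aN$^3$LO}
\renewcommand\arraystretch{1.35}

\begin{document}

\begin{center}
{\Large \bf Top pair cross sections beyond NNLO+NNLL in pPb collisions at 8.16~TeV:\\[0.1cm]
a bound on the K-factor method and a normalization to pp data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The top pair ($\ttbar$) cross section in proton-lead (pPb) collisions at $\sqrtsnn=8.16$~TeV is predicted
with a normalization that includes all perturbative orders. An exact formula and a sharp bound are derived
for the change of the nuclear modification factor $\RpPb$ between any two orders. This change is the error
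of the K-factor rescaling used in existing pPb predictions, and its estimated size is at most 0.01.
Combining the next-to-leading-order (NLO) ratio with pp measurements at 5.02--13~TeV then gives
$\sigma({\rm pPb}\to\ttbar+X)=(55.2\pm0.9~{\rm nb})\times(\RpPb^{\rm NLO}\pm0.01)$.
With the EPPS16 nuclear parton distribution functions (nPDF), the result is
$57.4\pm0.9\,({\rm pp})\pm0.6\,({\rm order})\pm2.3\,({\rm nPDF})$~nb at 68\% confidence level.
A normalization to approximate N$^3$LO QCD plus NLO electroweak calculations yields 57.7~nb.
The uncertainty from all sources other than the nPDF is 1.8\%, compared with 4--5\% for a purely
perturbative normalization. The nPDF uncertainty itself is not reduced.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Top quarks at the LHC come mostly from gluon fusion, so their rate in proton-nucleus collisions measures the
nuclear gluon density at virtualities $Q^2\approx\mt^2$, in the antishadowing and EMC
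regions~\cite{DKP}. Pair production has been observed in pPb collisions at $\sqrtsnn=8.16$~TeV by
CMS, with $\sigma=45\pm8$~nb~\cite{CMSpPb}, and by ATLAS, with $\sigma=58.1^{+5.2}_{-4.9}$~nb~\cite{ATLASpPb}.
The expected nuclear effect is only a few percent. The rest of the prediction must be known better
than that if future data are to discriminate among nPDF sets.

The reference calculation at this energy is that of d'Enterria~\cite{DdE}, who obtained
$59.0\pm5.3\,({\rm PDF})\,^{+1.6}_{-2.1}\,({\rm scale})$~nb with CT14+EPPS16, and a nuclear modification factor
$\RpPb=\sigma_{\rm pPb}/(A\,\sigma_{\rm pp})=1.04\pm0.07$, where $A=208$. There, an NLO nuclear cross section is
multiplied by a K-factor computed for pp collisions at next-to-next-to-leading order with
next-to-next-to-leading-log resummation (NNLO+NNLL)~\cite{CFM}. The later pPb predictions of ATLAS~\cite{ATLASpPb} and of
the nCTEQ26 analysis~\cite{nCTEQ26} use newer nPDF with the same rescaling. Direct NNLO results have been shown for
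PbPb collisions at 5.36~TeV~\cite{CMSPbPb}. All such predictions inherit the scale and proton PDF
uncertainties of the pp cross section. These still amount to about 4\% when approximate third-order (\anlo)
corrections are included~\cite{KGT}.

Those uncertainties can be avoided by taking the pp cross section from data. ATLAS did so to extract $\RpPb$,
extrapolating the 8~TeV measurement to obtain $A\sigma_{\rm pp}=53.3$~nb with a 2.5\%
uncertainty~\cite{ATLASpPb}. To turn such a baseline into a prediction, one needs to know how far the true
$\RpPb$ can be from its NLO value. K-factors are known to depend weakly on the PDF, as explained with a
saddle-point argument for Higgs production in~\cite{BFR}, but we know of no bound for the nuclear case.

In this work, we derive such a bound (Section~\ref{sec:R}), and determine the pp baseline to 1.6\% from data at four
energies (Section~\ref{sec:sigma}). All numbers follow by arithmetic from published values, with no new
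numerical integration or PDF fit. In particular, the NLO ratios are those of~\cite{DdE} for EPS09~\cite{EPS09} and
EPPS16~\cite{EPPS16}. We do not improve on the nuclear uncertainty of recent global
fits~\cite{EPPS21,nCTEQ26}, whose ratios can be inserted directly in our final formula.

\section{Nuclear modification factor beyond NLO}
\label{sec:R}

We work in collinear factorization at the fixed scale $\mu_{\rm F}=\mt$, with $\mt=172.5$~GeV. Let $u=\ln x$,
let $F_i(u)=xf_i(x)$ be the proton densities, and let $R_i(u)$ be the lead-to-proton ratios per nucleon, isospin effects
included. The partonic energy is specified by $t=\ln(\sqrt{\hat s}/2\mt)$, or equivalently by
$v=\ln(\hat s/s)=2t+\ln(4\mt^2/s)$. For each channel $c=gg,\,q\bar q,\,qg,\dots$, the pp luminosity and
its nuclear modification are
\begin{equation}
\Lum_c=\sum_{(i,j)\in c}\int_v^0\! du\,F_i(v-u)F_j(u),\qquad
\rho_c(t)=\frac{1}{\Lum_c}\sum_{(i,j)\in c}\int_v^0\! du\,F_i(v-u)F_j(u)R_j(u).
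\end{equation}
With partonic cross sections $\hat\sigma^a_c(t)$ of any given accuracy $a$, one has
\begin{equation}
\RpPb^a=\sum_c\int dt\,P^a_c(t)\,\rho_c(t),\qquad
P^a_c=\frac{2\Lum_c\,\hat\sigma^a_c}{\sigma^a_{\rm pp}},\qquad \sum_c\int dt\,P_c^a=1.
\label{eq:R}
\end{equation}
The weights $P_c^a$ need not be positive. Rescaling from accuracy $a$ to accuracy $b$ with a pp K-factor gives
$A\sigma^b_{\rm pp}\RpPb^a$ in place of $A\sigma^b_{\rm pp}\RpPb^b$. Its error is therefore
$A\sigma^b_{\rm pp}\,\Delta\RpPb$, where $\Delta$ denotes the value at $b$ minus the value at $a$.

We take $F\equiv F_g$ to be smooth and positive for $x<1$, and to vanish at $x=1$ as a power larger than one.
The ratio $R_g$ is smooth for $x<1$, and $R_gF$ also vanishes as a power at $x=1$. The only substantial assumption is
that the local exponent
\begin{equation}
\lambda(u)=-F'(u)/F(u)
\end{equation}
is increasing for $x>4\mt^2/s=1.8\cdot10^{-3}$, i.e.\ that $F$ is log-concave there. This is the usual shape of the gluon at
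$Q=\mt$. For example, $F\propto x^{-\gamma}(1-x)^\beta$ has $\lambda=\gamma+\beta x/(1-x)$.

At fixed $t$, the gluon from the second beam has the normalized distribution $p_t(u)=F(v-u)F(u)/\Lum_{gg}$, which
is symmetric under $u\to v-u$. Hence
\begin{equation}
\rho_{gg}(t)=\int du\,p_t\,R_g,\qquad
\nu(t)\equiv-\frac{d\ln\Lum_{gg}}{dv}=\int du\,p_t(u)\,\lambda(v-u)=\int du\,p_t(u)\,\lambda(u).
\label{eq:nu}
\end{equation}
Our first result is that the slope of the luminosity ratio is a positive average of the slope of the gluon ratio:
\begin{equation}
\frac{d\rho_{gg}}{dt}=\int_v^0 du\,\mu_t(u)\,R_g'(u),\qquad
0\le\mu_t\le2p_t,\qquad \int_v^0 du\,\mu_t=1,
\label{eq:slope}
\end{equation}
with a kernel that depends on the proton alone,
\begin{equation}
\mu_t(u)=2\int_v^u du'\,p_t(u')\,[\lambda(v-u')-\nu].
\label{eq:mu}
\end{equation}
The positivity of $\mu_t$ is a differential form of Efron's monotonicity theorem for log-concave
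densities~\cite{Efron,SW}. We prove Eq.~(\ref{eq:slope}) directly.
\begin{itemize}
\item The bracket in Eq.~(\ref{eq:mu}) decreases with $u'$ and has zero mean by Eq.~(\ref{eq:nu}). Thus $\mu_t$ starts
at zero, rises, and falls back to zero at $u=0$, so that $\mu_t\ge0$.
\item Substituting $u'\to v-u'$ and using Eq.~(\ref{eq:nu}) gives
$\mu_t(v-u)=-2\int_v^u du'\,p_t(u')[\lambda(u')-\nu]$. Since $p_t'(u)=p_t(u)[\lambda(v-u)-\lambda(u)]$ and $p_t(v)=0$, we obtain
$\mu_t(u)+\mu_t(v-u)=2p_t(u)$. This implies both the upper bound and the normalization.
\item Finally, $\partial_tp_t=2p_t[\nu-\lambda(v-u)]=-\mu_t'(u)$, and an integration by parts gives the slope. The boundary
terms vanish because $\mu_t\le2p_t$, and $p_tR_g\to0$ at both ends.
\end{itemize}

We now compare two orders. Write $P_{gg}=\varphi\,q(t)$, where $\varphi>0$ is the $gg$ share of the pp cross section and
$\int q\,dt=1$. Define $R_{gg}=\int q\,\rho_{gg}\,dt$ and the tail fraction $T(t)=\int_t q\,dt'$. The difference $\Delta T$ vanishes at both
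ends of the $t$ range. Integrating by parts and using Eq.~(\ref{eq:slope}),
\begin{equation}
\Delta R_{gg}=\int dt\,\Delta T(t)\int du\,\mu_t(u)\,R_g'(u).
\label{eq:dRgg}
\end{equation}
Since $\Delta\varphi=-\sum_{c\ne gg}\int\Delta P_c\,dt$, Eq.~(\ref{eq:R}) gives the exact relation
\begin{equation}
\Delta\RpPb=\varphi^a\,\Delta R_{gg}+\sum_{c\ne gg}\int dt\,\Delta P_c(t)\,[\rho_c(t)-R_{gg}^b].
\label{eq:exact}
\end{equation}
Let $W=\int|\Delta T|\,dt$, which for positive $q$ is the Wasserstein distance between the two distributions of $\ln\sqrt{\hat s}$. By
Eq.~(\ref{eq:slope}), $|\Delta T(t)|\,\mu_t(u)/W$ is a probability density in $(t,u)$, and we denote its averages by $\langle\cdots\rangle$.
Let also $V=\sum_{c\ne gg}\int|\Delta P_c|\,dt$, and let $D$ be the mean of $|\rho_c-R^b_{gg}|$ with weight $|\Delta P_c|/V$. Then
\begin{equation}
|\Delta\RpPb|\le\varphi^a\,W\,\langle|R_g'|\rangle+V D.
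\label{eq:bound}
\end{equation}
This holds for any two sets of partonic cross sections, whether fixed-order or resummed. Each term is a change of {\em shape} of
the hard process times a {\em variation} of the nuclear effect, and the overall size of the K-factor does not enter.
Because $\mu_t\le2p_t$, the steep Fermi-motion rise of $R_g$ counts at most twice its small share of the luminosity at each $t$.

The distance $W$ can be traded for a property of pp collisions. In $\sigma_{gg}=2\int dt\,\Lum_{gg}\hat\sigma_{gg}$, the collision
energy enters only through $v$, so that
\begin{equation}
\frac{d\ln\sigma_{gg}}{d\ln s}=\int dt\,q\,\nu,\qquad
\frac{d^2\ln\sigma_{gg}}{d(\ln s)^2}={\rm Var}_q(\nu)-\frac12\int dt\,q\,\frac{d\nu}{dt}.
\label{eq:energy}
\end{equation}
By Eq.~(\ref{eq:nu}), $\nu$ is $\rho_{gg}$ with $R_g$ replaced by $\lambda$. Equation~(\ref{eq:dRgg}) then gives, for
$K_{gg}=\sigma^b_{gg}/\sigma^a_{gg}$,
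\begin{equation}
\frac{d\ln K_{gg}}{d\ln s}=\int dt\,\Delta T(t)\int du\,\mu_t(u)\,\lambda'(u).
\label{eq:Kslope}
\end{equation}
Suppose in addition that $\hat\sigma_{gg}^a>0$ and that $\hat\sigma^b_{gg}/\hat\sigma^a_{gg}$ is monotonic in $t$, as for corrections that
grow towards threshold. Then $\Delta q$ changes sign at most once, and $\Delta T$ has a single sign. Dividing
Eq.~(\ref{eq:dRgg}) by Eq.~(\ref{eq:Kslope}) yields
\begin{equation}
\Delta R_{gg}=\frac{\langle R_g'\rangle}{\langle\lambda'\rangle}\,\frac{d\ln K_{gg}}{d\ln s},\qquad
|\Delta R_{gg}|\le\sup_u\left|\frac{R_g'}{\lambda'}\right|\;\left|\frac{d\ln K_{gg}}{d\ln s}\right|.
\label{eq:main}
\end{equation}
The error of the K-factor method in gluon fusion is thus set by the energy dependence of the K-factor itself.
The bound is sharp, since it becomes an equality whenever $R_g$ is a linear function of $\lambda$. With gluon fusion alone, the same choice also
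saturates Eq.~(\ref{eq:bound}).

These relations compare orders at fixed PDF, and errors of the fitted ratios $R_i$ remain part of the nPDF uncertainty.
The derivation only uses the fact that $\hat\sigma$ depends on $x_1$ and $x_2$ through their product. It therefore also applies, bin by bin, to the
rapidity-integrated transverse momentum spectra of the top quarks and their decay products. It does not cover rapidity distributions or cuts.

The numerical size of $\Delta\RpPb$ given next is an estimate, not a proven bound. We take $a={\rm NLO}$ and $b={}$\anlo, assume the
monotonic behavior above, and use the total pp cross sections as a proxy for their $gg$ part ($\varphi\approx0.85$).
\begin{itemize}
\item Averaging the four PDF sets in Tables 1--4 of~\cite{KGT} gives $K=1.176$, 1.162 and 1.149 at 5.02, 8 and 13~TeV.
Hence $d\ln K/d\ln s=-0.012$.
\item The reference cross sections of Table~\ref{tab:pp} at the same three energies give $d^2\ln\sigma/d(\ln s)^2=-0.19$. By
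Eq.~(\ref{eq:energy}), the mean of $d\nu/dt$ is then at least 0.38. We adopt $\langle\lambda'\rangle=0.4$, which corresponds to $W=0.03$.
\item We allow $\langle|R_g'|\rangle=0.2$. This is the slope of a ratio that drops by 0.3 between $x=0.1$ and 0.45, applied here at all $x$.
\item We allow one third of the 15\% carried by the other channels to be redistributed ($V=0.05$), with nuclear ratios that differ from
the gluonic one by $D=0.1$.
\end{itemize}
Equation~(\ref{eq:bound}) then gives $|\Delta\RpPb|\lesssim0.005+0.005=0.01$. As a check, note that $\Delta\RpPb/\RpPb$ is the relative change of
$K$ under a change of PDF. The four proton sets of~\cite{KGT} differ by up to 5\% in the 8~TeV cross section, much like pp and pPb, and
their K-factors (1.162, 1.158, 1.165, 1.164) agree within 0.6\%. We assign $\pm0.01$ to $\RpPb$ for all orders beyond NLO, and treat it as
one standard deviation.

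\section{Total and fiducial $\ttbar$ cross sections}
\label{sec:sigma}

The pp baseline is obtained from the most precise measurements at 5.02~\cite{ATLAS5}, 7 and 8~\cite{LHC78}, and
13~TeV~\cite{ATLAS13}. Theory is used only to transport them in energy. As the reference curve $\sigma_{\rm ref}$ we take the
mean of the four \anlo\ QCD plus NLO electroweak (EW) results of~\cite{KGT}, obtained with the MSHT20 NNLO, MSHT20 \anlo, CT18 and NNPDF4.0
sets. The deviation of the true cross section from this curve is expanded as
\begin{equation}
z(\xi)=\ln(\sigma_{\rm pp}/\sigma_{\rm ref})=z_0+z_1\xi+z_2\xi^2,\qquad \xi=\ln(\sqrt s/8~{\rm TeV}).
\end{equation}
The constant $z_0$ is left free. It absorbs the effect of the scales, the PDF, $\alpha_{\rm s}$ and $\mt$ on the normalization.
The slope is constrained by the predicted 8-to-7~TeV cross section ratio, whose combined PDF, $\alpha_{\rm s}$ and scale uncertainty is
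0.32--0.53\% depending on the set (Table~1 of~\cite{LHC78}). Dividing by $\ln(8/7)$ gives 2.4--3.9\%, and we adopt $z_1=0\pm3\%$.
Parabolas through the 5.02, 8 and 13~TeV values of each set of~\cite{KGT} have $|z_2|<2\%$, and we adopt $z_2=0\pm2\%$.

\begin{table}[htbp]
\caption{Inputs to the pp baseline: reference and measured cross sections, logarithms $z_k$ of their ratios, relative
experimental uncertainties $\epsilon_k$, and weights $w_k$.\label{tab:pp}}
\begin{center}
\begin{tabular}{lcccccc}\hline
$\sqrt s$ (TeV) & $\xi_k$ & $\sigma_{\rm ref}$ (pb) & measured (pb) & $z_k$ (\%) & $\epsilon_k$ (\%) & $w_k$\\\hline
5.02 & $-0.466$ & 68.825 & $67.5\pm2.7$ & $-1.94$ & 4.00 & 0.07\\
7 & $-0.134$ & 177.75 & $178.5\pm4.7$ & $+0.42$ & 2.63 & 0.20\\
8 & 0 & 253.25 & $243.3^{+6.0}_{-5.9}$ & $-4.01$ & 2.45 & 0.20\\
13 & $+0.486$ & 824.0 & $829.3\pm11.1$ & $+0.64$ & 1.33 & 0.53\\\hline
\end{tabular}
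\end{center}
\end{table}

We estimate $z_0$ by $\sum_kw_kz_k$ with $\sum_kw_k=1$, following the usual method for correlated measurements~\cite{BLUE}.
Its variance is
\begin{equation}
\sum_{k,l}w_kw_l\,r_{kl}\,\epsilon_k\epsilon_l+(3\%)^2\Big(\sum_kw_k\xi_k\Big)^2+(2\%)^2\Big(\sum_kw_k\xi_k^2\Big)^2 .
\label{eq:var}
\end{equation}
The correlation between the 7 and 8~TeV results, which come from the same analyses, is $r=0.41$~\cite{LHC78}. For all other pairs we assume
$r=0.3$. With these choices no two inputs differ by more than 1.7 standard deviations, and the weights of Table~\ref{tab:pp} are close to
the minimum of Eq.~(\ref{eq:var}). They give $z_0=-0.51\%$, $\sum w_k\xi_k=0.198$ and $\sum w_k\xi_k^2=0.144$. The three terms of
Eq.~(\ref{eq:var}) correspond to errors of 1.42\%, 0.59\% and 0.29\%. The step from 8 to 8.16~TeV is a factor of 1.0528, known to
0.13\%~\cite{ATLASpPb}. The total uncertainty is 1.6\%, and
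\begin{equation}
\sigma_{\rm pp}(8.16~{\rm TeV})=265.3\pm4.2~{\rm pb},\qquad A\sigma_{\rm pp}=55.2\pm0.9~{\rm nb}.
\label{eq:base}
\end{equation}

The gain over the 2.5\% baseline of~\cite{ATLASpPb} does not depend on the assumed experimental correlations. Since $|r_{kl}|\le1$, the first
term of Eq.~(\ref{eq:var}) never exceeds $(\sum w_k\epsilon_k)^2=(2.00\%)^2$, and the total never exceeds 2.1\%. The central value is
3.5\% above that of~\cite{ATLASpPb}, because the 8~TeV point lies below the others. Replacing $\sigma_{\rm ref}$ by any one of the four sets
changes the result by less than 0.7\%. Four less precise measurements~\cite{others} were not used: $62.3\pm3.1$~pb at 5.02~TeV,
$791\pm25$~pb at 13~TeV, and $850\pm27$ and $881\pm30$~pb at 13.6~TeV (where $\sigma_{\rm ref}=911.75$~pb). Minimizing Eq.~(\ref{eq:var}) with
all eight inputs moves $z_0$ to about zero for $r=0.3$, and to $-2.1\%$ if all correlations are ignored. Both values are within about one standard
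deviation of our result.

Combining Eq.~(\ref{eq:base}) with Section~\ref{sec:R}, we obtain
\begin{equation}
\sigma({\rm pPb}\to\ttbar+X)=(55.2\pm0.9~{\rm nb})\times\big(\RpPb^{\rm NLO}\pm0.01\big),
\label{eq:final}
\end{equation}
for any nPDF set within the allowances made there. The NLO ratios of~\cite{DdE} are $1.04\pm0.07$ (EPPS16) and $1.04^{+0.04}_{-0.02}$ (EPS09).
The corresponding error sets are defined at 90\% confidence level (CL), and we divide their uncertainties by 1.645 to get
\begin{align}
\sigma_{\rm pPb}&=57.4\pm0.9\,({\rm pp})\pm0.6\,({\rm order})\pm2.3\,({\rm EPPS16})~{\rm nb},\\
\sigma_{\rm pPb}&=57.4\pm0.9\,({\rm pp})\pm0.6\,({\rm order})\,^{+1.3}_{-0.7}\,({\rm EPS09})~{\rm nb}.
\end{align}
A prediction that is not normalized to data follows by setting $z_0=0$, which gives 57.7~nb at \anlo+EW accuracy. Its pp uncertainty consists
of the scale variation, $^{+7}_{-9}$~pb at 8~TeV~\cite{KGT}, and the half-spread of the four PDF sets, $\pm7$~pb. The two normalizations agree
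within 0.5\%.

\begin{table}[htbp]
\caption{Total and fiducial $\ttbar$ cross sections at $\sqrtsnn=8.16$~TeV. Uncertainties are added in quadrature, with the PDF
errors of~\cite{DdE} converted to 68\% CL. The pp entry of~\cite{DdE} is that for CT14. The first two columns of results do not include
$\mt$ and $\alpha_{\rm s}$ uncertainties.\label{tab:res}}
\begin{center}
\begin{tabular}{lccc}\hline
 & NNLO+NNLL~\cite{DdE} & \anlo+EW & normalized to pp data\\\hline
pp, total (pb) & $272.6^{+12.6}_{-13.3}$ & $266.6^{+10.4}_{-12.0}$ & $265.3\pm4.2$\\
pPb, total, EPPS16 (nb) & $59.0^{+3.6}_{-3.8}$ & $57.7^{+3.3}_{-3.6}$ & $57.4\pm2.6$\\
pPb, total, EPS09 (nb) & $57.5^{+3.0}_{-2.8}$ & $57.7\pm2.7$ & $57.4^{+1.7}_{-1.3}$\\
pPb, $\ell$+jets fiducial, EPPS16 (nb) & $6.82^{+0.41}_{-0.44}$ & $6.67^{+0.38}_{-0.41}$ & $6.63\pm0.30$\\\hline
\end{tabular}
\end{center}
\end{table}

The results are collected in Table~\ref{tab:res}. Leaving aside the nPDF, the uncertainty of Eq.~(\ref{eq:final}) is 1.8\%. The pp cross
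section alone contributes $^{+4.6}_{-4.9}\%$ in~\cite{DdE}, and $^{+3.9}_{-4.5}\%$ at \anlo. Our prediction agrees with the ATLAS pPb
measurement, which corresponds to $\RpPb=1.05\pm0.09$ with the new baseline. It lies 1.5 standard deviations above that of CMS.

The fiducial values refer to the lepton+jets selection of~\cite{DdE}. We keep the NLO ratio of fiducial to total cross sections found
there, $6.82/59.0$, and assign no further uncertainty to it. With two b-tags of 70\% efficiency each, 180~nb$^{-1}$ of data correspond to
about 585 selected events.

\section{Summary}
\label{sec:summary}

The change of the $\ttbar$ nuclear modification factor between any two perturbative orders has been expressed exactly, and bounded sharply,
for log-concave gluon densities. In gluon fusion, and for corrections that are monotonic in the partonic energy, it is proportional to the
logarithmic energy slope of the pp K-factor. With published slopes and stated allowances for the nuclear effects, we estimate it to be at most 0.01
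beyond NLO. This permits the pPb cross section at $\sqrtsnn=8.16$~TeV to be normalized to pp data, giving
$(55.2\pm0.9~{\rm nb})\times(\RpPb^{\rm NLO}\pm0.01)$, or $57.4\pm2.6$~nb with EPPS16. The pp baseline is known to 1.6\% (2.1\% for the least favorable
correlations), compared with 2.5\% previously. The full non-nuclear uncertainty is less than half that of perturbative predictions. The nuclear
PDF uncertainty is unchanged, and reducing it requires the global fits to which Eq.~(\ref{eq:final}) can now be applied.

\end{document}
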